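# Reproducing the primordial GW spectrum of NEC-violating inflation with a diminishing propagating speed: exact duality and sharp bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare two ways of enhancing primordial gravitational waves (GWs) during inflation: violating the null energy condition (NEC), and diminishing the GW propagating speed $c_T$. With power-law parameterizations, Cai and Piao found the tilt ranges $0<n_T<2$ and $0<n_T<1$, respectively, and concluded that $n_T>1$ requires NEC violation. We show that this conclusion fails for general $c_T(t)$. Every inflationary history with intermittent NEC violations has exactly the same tensor spectrum as an NEC-preserving history with a non-increasing $c_T\le1$. We construct this history and prove that its $c_T$ diminishes at the smallest possible rate at all times. The three-phase spectrum with tilt $n$ over a wavenumber ratio $B$ can be obtained without NEC violation, with $\ln c_T$ falling by at most $p$ per e-fold, if and only if $p\ge n(B^{n-1}-1)/(n-1)$. For an arbitrary spectrum, a dispersion relation gives a sharp lower bound on $p$, and we derive a version that needs only a finite frequency window.

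## 1 Introduction

Pulsar timing arrays have reported evidence for a nanohertz GW background [1]. An inflationary origin would require a tensor spectrum that rises steeply between the scales of the cosmic microwave background and the nanohertz band. It is therefore important to know what a steep rise implies about inflation. See [2] for a recent survey of mechanisms.

One mechanism is NEC violation, which lets the Hubble parameter grow [3]. It can be realized stably beyond Horndeski theory [4], and intermittent violations between slow-roll stages produce a step-like spectrum [5]. Such spectra have been compared with pulsar timing and interferometer data [6].

Another mechanism is a time-dependent $c_T$. Creminelli et al. [7] showed that a disformal transformation sets $c_T=1$ without changing the spectrum. Cai, Wang and Piao [8,9] suggested that superinflation can be viewed as slow-roll inflation with a diminishing $c_T$, and established the duality for a power-law $c_T$, which covers $-1<\epsilon<0$ with $\epsilon=-\dot H/H^2$. See also [10]. Transient steep growth after a sudden change of the scalar sound speed was studied in [11].

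Cai and Piao [12] compared the two mechanisms in three-phase models. A phase of constant $\epsilon<0$ gives $0<n_T<2$, whereas $c_T\propto \hat a^{-p}$ on a de Sitter background with scale factor $\hat a$ gives $n_T=p/(1+p)<1$. They inferred that $n_T>1$ cannot be due to a varying $c_T$ during NEC-preserving inflation, so that the tilt could tell the scenarios apart.

In this paper, we settle the comparison without parameterizing either scenario. In Sec. 2, we write the effective field theory (EFT) in a time variable common to both frames. In Sec. 3, we derive a dispersion relation and show that the spectrum determines the $c_T=1$ history. Inverse spectral methods were applied to inflation in [13]; here we use Kotani's theorem on Krein strings [14,15]. In Sec. 4, we construct the optimal NEC-preserving dual of a general history and obtain the exact threshold for the three-phase model. In Sec. 5, we bound the rate of diminishment directly in terms of the spectrum. The relation to [12] is discussed in Sec. 6. We set the speed of light to one.

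## 2 The effective field theory in affine time

As in [12], hats mark the frame in which matter is minimally coupled and $c_T$ may vary. The unitary-gauge action is [7,12]

$$
S=\int d\hat t\,d^3x\sqrt{-\hat g}\Big[\frac{M_p^2}{2}\hat R-M_p^2(3\hat H^2+\dot{\hat H})+M_p^2\dot{\hat H}\hat g^{00}-m_4^2\big(\delta\hat K^2-\delta\hat K_{\mu\nu}\delta\hat K^{\mu\nu}\big)\Big],
\tag{2.1}
$$

with $c_T^{-2}=1+2m_4^2/M_p^2$. A *history* is a pair of functions $(\hat a,c_T)$ for which $\hat H$ and $c_T$ are positive and locally Lipschitz. We define

$$
\hat\epsilon=-\frac{\dot{\hat H}}{\hat H^2},\qquad s=-\frac{d\ln c_T}{d\ln\hat a}.
\tag{2.2}
$$

These may jump, and statements about them hold almost everywhere. The NEC means $\hat\epsilon\ge0$. We call $s$ the rate of diminishment.

We use as time the affine parameter of null geodesics, $d\lambda=\hat a\,d\hat t$, and denote $d/d\lambda$ by a prime. The quadratic tensor action becomes

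$$
S^{(2)}_\gamma=\frac{M_p^2}{8}\int d\hat t\,d^3x\,\frac{\hat a^3}{c_T^2}\Big[\dot\gamma_{ij}^2-c_T^2\frac{(\partial\gamma_{ij})^2}{\hat a^2}\Big]
=\frac{M_p^2}{8}\int d\lambda\,d^3x\,\big[a^4\gamma_{ij}'^{\,2}-(\partial\gamma_{ij})^2\big],
\tag{2.3}
$$

where

$$
a=\hat a\,c_T^{-1/2}.
\tag{2.4}
$$

This is the scale factor of the $c_T=1$ frame, whose cosmic time obeys $dt=c_T^{1/2}d\hat t$ [7]. Thus $d\lambda=a\,dt$ as well, and the tensor modes depend only on the function $a(\lambda)$.

The Hubble parameters of the two frames are $\hat H=\hat a'$ and $H=a'$. Define $\hat\ell=\hat a/\hat H$ and, when $H>0$, $\ell=a/H$. Direct differentiation gives

$$
\hat\ell'=1+\hat\epsilon,\qquad \ell'=1+\epsilon,\qquad s=2\,\frac{\hat\ell-\ell}{\ell}.
\tag{2.5}
$$

For either sign of $H$, we also have

$$
\frac{a'}{a}=\frac{1+s/2}{\hat\ell}.
\tag{2.6}
$$

## 3 Dispersion relation for the power spectrum of primordial GWs

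### 3.1 Set up

Let $\sigma$ be the conformal time of the $c_T=1$ frame, $d\sigma=d\lambda/a^2$. All histories in this paper are assumed to satisfy two conditions.

* **(A1)** The range of $\lambda$ is $(0,\infty)$. As $\lambda\to0$, we have $a,\hat a\to0$, $\sigma\to-\infty$ and $a^{-1}da/d\sigma\to0$, and $a^{-1}d^2a/d\sigma^2$ is absolutely integrable near $\sigma=-\infty$.
* **(A2)** $\int_1^\infty\lambda^2a^{-4}d\lambda<\infty$.

The first ensures that the Bunch–Davies vacuum exists, and the second that the modes freeze. Both hold if $c_T$ is initially bounded and $|\epsilon|$ stays below some constant smaller than $1/3$ at early and late times. They place no restriction on the intermediate evolution.

Since $\hat\ell>0$, Eq. (2.5) shows that

$$
\text{NEC}\quad\Longrightarrow\quad\hat\ell\ge\lambda .
\tag{3.1}
$$

The mode equation and the vacuum condition are

$$
(a^4f_k')'+k^2f_k=0,\qquad af_k\,e^{ik\sigma}\to1\quad(\lambda\to0).
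\tag{3.2}
$$

At early times $af_k$ is the Jost solution for the integrable potential $a^{-1}d^2a/d\sigma^2$. Hence $f_k$ and $\Pi_k=a^4f_k'$ are analytic for ${\rm Im}\,k>0$ and continuous up to real $k\ne0$. For ${\rm Im}\,k>0$ both decay exponentially as $\sigma\to-\infty$. For real $k$, the conserved Wronskian is

$$
{\rm Im}\,(\Pi_k\bar f_k)=-k .
\tag{3.3}
$$

Each polarization has the mode function $2f_k/(M_p\sqrt{2k})$, so the power spectrum is

$$
P_T(k)=\frac{2}{\pi^2M_p^2}\,\mathcal P(k),\qquad \mathcal P(k)=\lim_{\lambda\to\infty}k^2|f_k(\lambda)|^2 .
\tag{3.4}
$$

To see that the limit exists, integrate Eq. (3.2) twice from $\lambda=1$. Since $\int_1^\infty\lambda a^{-4}d\lambda<\infty$, Gronwall's inequality bounds $f_k$ locally uniformly in $k$. Then $\Pi_k=O(\lambda)$, and $f_k$ converges locally uniformly in $k>0$. The limit is nonzero. Otherwise we would have $|\Pi_kf_k|=O(\int_\lambda^\infty y^2a^{-4}dy)\to0$, contradicting Eq. (3.3).

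### 3.2 Power spectrum

For ${\rm Im}\,k>0$, multiply Eq. (3.2) by $\bar f_k$ and integrate:

$$
-\frac{\Pi_k\bar f_k}{k^2}=\int_0^\lambda|f_k|^2dy-\frac1{k^2}\int_0^\lambda a^4|f_k'|^2dy .
\tag{3.5}
$$

The right side cannot vanish for $k^2\notin[0,\infty)$. Thus $f_k\neq0$, and we can define

$$
Y(\lambda,k)=-\frac{\Pi_k}{k^2f_k}=\frac{1}{f_k(\lambda)}\int_0^\lambda f_k\,dy .
\tag{3.6}
$$

Consider first $k=i\kappa$ with $\kappa>0$. Then $f_k$ is positive and increasing, so

$$
Y'=1-\frac{\kappa^2Y^2}{a^4},\qquad 0<Y\le\lambda .
\tag{3.7}
$$

Since $Y$ starts from zero and decreases whenever $Y>a^2/\kappa$, we have $Y\le\kappa^{-1}\max_{(0,\lambda]}a^2$. In particular, $Y\to0$ as $\kappa\to\infty$.

By Eq. (3.7), $\lambda-Y$ increases with $\lambda$ to the limit

$$
D(\kappa)=\lim_{\lambda\to\infty}\big[\lambda-Y(\lambda,i\kappa)\big]=\kappa^2\int_0^\infty\frac{Y^2}{a^4}d\lambda\ \le\ \lambda_0+\kappa^2\int_{\lambda_0}^\infty\frac{\lambda^2}{a^4}d\lambda ,
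\tag{3.8}
$$

where $\lambda_0>0$ is arbitrary. Hence $D$ is finite and $D(\kappa)\to0$ as $\kappa\to0$. It follows that $Y\to\lambda$ in the same limit.

Now fix $\lambda$ and regard $Y$ as a function of $z=k^2$. It is analytic off $[0,\infty)$. By Eq. (3.5), it has a positive imaginary part for ${\rm Im}\,z>0$ and is positive for $z<0$. Every such function has the form $Y_\infty+\int_{[0,\infty)}d\rho(v)/(v-z)$, with $Y_\infty\ge0$ and a positive measure $\rho$ [16].

The limit $\kappa\to\infty$ gives $Y_\infty=0$, and $Y\le\lambda$ excludes an atom at $v=0$. For $k>0$ the boundary values are continuous, with ${\rm Im}\,Y=1/(k|f_k|^2)$ by Eq. (3.3). Stieltjes inversion therefore gives

$$
Y(\lambda,i\kappa)=\frac2\pi\int_0^\infty\frac{dk}{(k^2+\kappa^2)|f_k(\lambda)|^2}.
\tag{3.9}
$$

Subtracting this from its $\kappa\to0$ limit, we find

$$
\lambda-Y(\lambda,i\kappa)=\frac2\pi\int_0^\infty\frac{\kappa^2}{k^2+\kappa^2}\,\frac{dk}{k^2|f_k(\lambda)|^2}.
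\tag{3.10}
$$

To take $\lambda\to\infty$ under the integral, we control its two ends. Applying Eq. (3.10) with $\kappa$ replaced by $k_-$ shows that the range $k<k_-$ contributes at most $2D(k_-)$. Applying it with $k_+$ shows that $k>k_+$ contributes at most $2\kappa^2D(k_+)/k_+^2$. Both bounds are independent of $\lambda$. The first vanishes as $k_-\to0$. The second vanishes as $k_+\to\infty$ by Eq. (3.8) and dominated convergence, because $Y$ decreases to zero with $\kappa$.

On $[k_-,k_+]$ the integrand converges uniformly. We obtain the dispersion relation

$$
D(\kappa)=\frac2\pi\int_0^\infty\frac{\kappa^2}{k^2+\kappa^2}\,\frac{dk}{\mathcal P(k)} .
\tag{3.11}
$$

As a check, de Sitter space has $a=H\lambda$ and $Y=\lambda/[1+\kappa/(H^2\lambda)]$. This gives $D=\kappa/H^2$, in agreement with $\mathcal P=H^2$.

### 3.3 Uniqueness

We use the following results of Kotani. Let $M(x)$ be non-decreasing and right-continuous, with $M(-\infty)=0$, finite for $x<l$ and infinite for $x\ge l$. Suppose that $\int x^2dM$ converges at $-\infty$. For $z<0$, define

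$$
\varphi(x)=1-z\int_{-\infty}^x(x-y)\varphi(y)\,dM(y),\qquad
h(z)=\lim_{x\to-\infty}\Big[x+\varphi(x)\int_x^l\frac{dy}{\varphi(y)^2}\Big].
\tag{3.12}
$$

Then $h$ is a regularized Stieltjes transform of the spectral measure of the string $M$, and so determines that measure [15]. Two strings with the same spectral measure differ only by a translation of $x$ [14]. Both statements are collected in Secs. 1 and 2 of the second paper in [15].

Take $x=-\lambda$, $l=0$ and $M=\int_\lambda^\infty a^{-4}dy$. The integrability condition is then (A2). For $z=-\kappa^2$, the function $\varphi\ge1$ decreases with $\lambda$, and (A2) gives $\varphi=1+o(\lambda^{-1})$ and $\varphi'=o(\lambda^{-2})$.

Put $F=\varphi\int_0^\lambda\varphi^{-2}dy$, so that $0<F\le\lambda$. The functions $\varphi$, $F$ and $\Pi_{i\kappa}$ all solve $a^4\psi''=\kappa^2\psi$. The last two vanish at $\lambda=0$ while $\varphi$ does not, so $\Pi_{i\kappa}\propto F$. Consequently

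$$
Y=\frac{\Pi_{i\kappa}}{\Pi_{i\kappa}'}=\frac{F}{F'},\qquad F'=\frac{1+F\varphi'}{\varphi}=1+o(\lambda^{-1}).
\tag{3.13}
$$

Thus $Y-F\to0$ and $h(-\kappa^2)=-D(\kappa)$. By Eq. (3.11), the spectrum determines $M$ up to a translation, which is fixed by $l=0$.

We conclude that *two histories have the same $P_T(k)$ for all $k$ if and only if they have the same $a(\lambda)$.*

## 4 Spectra of intermittent NEC violations from the diminishment of the propagating speed

### 4.1 Set up

Take any history $a(\lambda)$ with $c_T=1$ that begins with an NEC-preserving stage. Choose a constant $\epsilon_0\ge0$ such that $\epsilon\ge\epsilon_0$ on some initial interval $(0,\lambda_1]$. Afterwards the NEC may be violated any number of times, with any strength and duration.

We seek a history with the same spectrum for which $\hat\epsilon\ge\epsilon_0$ and $s\ge0$. By Sec. 3.3, it must have the same $a(\lambda)$. In terms of $\Delta=\hat\ell-\ell$, Eq. (2.5) turns the two requirements into

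$$
\Delta\ge0,\qquad\Delta'\ge\epsilon_0-\epsilon .
\tag{4.1}
$$

This is the reflection problem of Skorokhod [17]. Every solution satisfies $\Delta(\lambda)\ge\int_y^\lambda(\epsilon_0-\epsilon)\,d\tilde\lambda$ for all $y\le\lambda$. It is therefore bounded below by

$$
\Delta_*(\lambda)=\max_{0<y\le\lambda}\int_y^\lambda(\epsilon_0-\epsilon)\,d\tilde\lambda .
\tag{4.2}
$$

The function $\Delta_*$ is itself a solution. To see this, write $\Delta_*=I+J$, where

$$
I(\lambda)=\int_{\lambda_1}^\lambda(\epsilon_0-\epsilon)\,d\tilde\lambda,\qquad J(\lambda)=-\min_{y\le\lambda}I(y).
$$

Then $\Delta_*\ge0$, with equality for $\lambda\le\lambda_1$. The function $J$ is locally Lipschitz and non-decreasing, which gives the second condition in Eq. (4.1). Where $\Delta_*>0$, $J$ is locally constant. Where $\Delta_*=0$, we have $\Delta_*'=0$ almost everywhere.

Set $\hat a=a$ for $\lambda\le\lambda_1$, and at later times define

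$$
\hat a(\lambda)=a(\lambda_1)\exp\int_{\lambda_1}^\lambda\frac{d\tilde\lambda}{\ell+\Delta_*},\qquad c_T=\frac{\hat a^2}{a^2}.
\tag{4.3}
$$

By Eq. (2.5), this history has

$$
s=\frac{2\Delta_*}{\ell}\ge0,\qquad
\hat\epsilon=\begin{cases}\epsilon_0,&\Delta_*>0,\\ \epsilon\ (\ge\epsilon_0),&\Delta_*=0.\end{cases}
\tag{4.4}
$$

We have proved the following.

**Result 1.** *The history (4.3) has exactly the tensor spectrum of the given history. It satisfies $\epsilon_0\le\hat\epsilon\le\max(\epsilon_0,\epsilon)$, and its $c_T\le1$ never increases. Among all histories with this spectrum, $\hat\epsilon\ge\epsilon_0$ and non-increasing $c_T$, it has the smallest $s$ at every $\lambda$.*

In particular, suppose that $\epsilon\ll1$ in the NEC-preserving stages of the original history. Then $0\le\hat\epsilon\ll1$ throughout the dual, however negative $\epsilon$ becomes in between.

Conversely, Eq. (2.4) shows that $a$ increases whenever $\hat a$ increases and $c_T$ does not. With the same initial stage and smoothness on both sides, the two scenarios therefore generate the same family of tensor spectra.

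### 4.2 The three-phase model

The model of [12] has $\epsilon=\epsilon_2<0$ for $\lambda_1<\lambda<\lambda_2$. Before and after this phase it is de Sitter, with Hubble parameters $H_1$ and $H_2$. Let $\bar{\mathcal H}_j=aH$ at $\lambda_j$, and define

$$
n=\frac{-2\epsilon_2}{1-\epsilon_2}\in(0,2),\qquad B=\frac{\bar{\mathcal H}_2}{\bar{\mathcal H}_1}>1.
\tag{4.5}
$$

The spectrum has two plateaus in the ratio $H_2^2/H_1^2=B^n$. They are joined by $P_T\propto k^n$ for $\bar{\mathcal H}_1\ll k\ll\bar{\mathcal H}_2$ [12].

Take $\epsilon_0=0$. Since $\epsilon\le0$ everywhere and $\ell=\lambda$ initially, Eq. (4.2) gives $\Delta_*=\lambda-\ell$. Thus $\hat a=H_1\lambda$, and the dual background is exactly de Sitter.

Let $u=\lambda/\lambda_1=\hat a/\hat a(\lambda_1)$. In phase 2 we have $\ell/\lambda_1=1+(1+\epsilon_2)(u-1)$ and $a\propto\ell^{1/(1+\epsilon_2)}$. In phase 3 we have $a=H_2\ell$. Hence

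$$
c_T=\begin{cases}
1,&u\le1,\\[2pt]
u^2\big[1+(1+\epsilon_2)(u-1)\big]^{-2/(1+\epsilon_2)},&1\le u\le u_2,\\[2pt]
B^{-n}\,u^2\big[u+\epsilon_2(u_2-1)\big]^{-2},&u\ge u_2,
\end{cases}
\qquad u_2=1+\frac{B^{1-n}-1}{1+\epsilon_2}.
\tag{4.6}
$$

Here and below, $n=1$ (that is, $\epsilon_2=-1$) is understood as a limit.

For example, $\epsilon_2=-3$ gives

$$
c_T=u^2(3-2u),\qquad 1\le u\le\tfrac12\big(3-B^{-1/2}\big).
\tag{4.7}
$$

This case is easy to check directly. We have $\hat a\,c_T^{-1/2}\propto(3-2u)^{-1/2}$ and $d\sigma\propto(3-2u)\,du$, so $a\propto(\sigma_R-\sigma)^{-1/4}$ for a constant $\sigma_R$. The modes are Hankel functions of order $\nu=3/4$, and $n_T=3-2\nu=3/2$. A monotonically diminishing $c_T$ on de Sitter space thus gives $n_T=3/2$ over an arbitrarily wide band.

We now find the required rate. In phase 2, put $w=aH/\bar{\mathcal H}_1\in[1,B]$. Then $\ell=\lambda_1w^{1-n}$ and $\Delta_*=-\epsilon_2(\ell-\lambda_1)/(1+\epsilon_2)$, so

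$$
s=n\,\frac{w^{n-1}-1}{n-1}.
\tag{4.8}
$$

This increases with $w$. In phase 3, $\Delta_*$ is constant and $\ell$ grows, so $s$ decreases. The maximum is therefore reached at $\lambda_2$.

Any other NEC-preserving history with this spectrum has the same $\ell$, by Sec. 3.3. It also has $\hat\ell\ge\lambda$, by Eq. (3.1). Its rate is then at least $2(\lambda-\ell)/\ell$, whether or not its $c_T$ is monotonic.

**Result 2.** *For any $0<n<2$ and $B>1$, the three-phase spectrum is generated by an NEC-preserving history with $s\le p$ if and only if*

$$
p\ \ge\ p_*(n,B)=n\,\frac{B^{n-1}-1}{n-1}.
\tag{4.9}
$$

### 4.3 Scalar perturbations

The dual can be realized without ghost or gradient instabilities. Add to Eq. (2.1) the operators

$$
\tfrac12M_2^4(\delta\hat g^{00})^2-\tfrac12m_3^3\,\delta\hat K\delta\hat g^{00}+\tfrac12\tilde m_4^2\,\hat R^{(3)}\delta\hat g^{00},
$$

which leave Eq. (2.3) unchanged. The quadratic scalar Lagrangian is $\hat a^3[\mathcal G_S\dot\zeta^2-\mathcal F_S(\partial\zeta)^2/\hat a^2]$, where [4,18]

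$$
\mathcal G_S=\frac{G^2}{\Theta^2}\Big(M_p^2\hat\epsilon\hat H^2+2M_2^4+\frac{3m_3^6}{4G}\Big),\qquad
\mathcal F_S=\Big[\frac{\hat aG(M_p^2+2\tilde m_4^2)}{\Theta}\Big]'-M_p^2 .
\tag{4.10}
$$

Here $G=M_p^2/c_T^2$ and $\Theta=G\hat H-m_3^3/2$.

Without the additional operators, $\mathcal G_S=\mathcal F_S=M_p^2\hat\epsilon$, as noted in [7]. The action (2.1) is thus already stable when $\epsilon_0>0$.

When $\epsilon_0=0$, choose a constant $\delta>0$ and fix $m_3^3$ by

$$
\Theta=\frac{\hat aG(M_p^2+2\tilde m_4^2)}{(1+\delta)M_p^2\lambda}.
\tag{4.11}
$$

Then $\mathcal F_S=\delta M_p^2$, and $M_2^4$ can be chosen to make $\mathcal G_S=\mathcal F_S$. This works both for $\tilde m_4^2=0$ and for the Horndeski choice $\tilde m_4^2=m_4^2$.

## 5 Bounds on the diminishment of the propagating speed from the power spectrum

Result 2 assumes that the spectrum is known exactly. We now derive bounds that apply to any shape and tolerate errors in $P_T$.

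### 5.1 Power spectrum

Suppose that $d\ln a/d\ln\lambda\le q$ for a constant $q>1/2$. Then $a(b\lambda)\le b^qa(\lambda)$ for all $b\ge1$. Define

$$
Y_b(\lambda)=b^{-1}\,Y(b\lambda,\,ib^{2q-1}\kappa).
$$

Equation (3.7) gives

$$
Y_b'=1-\frac{b^{4q}\kappa^2Y_b^2}{a(b\lambda)^4}\le1-\frac{\kappa^2Y_b^2}{a(\lambda)^4}.
\tag{5.1}
$$

The difference $Z=Y_b-Y(\lambda,i\kappa)$ vanishes at $\lambda=0$ and satisfies $Z'\le-\kappa^2a^{-4}(Y_b+Y)Z$. It cannot increase while it is positive, so $Z\le0$. Taking $\lambda\to\infty$ in $\lambda-Y_b\ge\lambda-Y$, we obtain $D(b^{2q-1}\kappa)\ge bD(\kappa)$.

The same argument works with all inequalities reversed. Differentiating at $b=1$ gives

$$
\frac{d\ln a}{d\ln\lambda}\le q\ \Longrightarrow\ \frac{d\ln D}{d\ln\kappa}\ge\frac1{2q-1},\qquad
\frac{d\ln a}{d\ln\lambda}\ge q\ \Longrightarrow\ \frac{d\ln D}{d\ln\kappa}\le\frac1{2q-1},
\tag{5.2}
$$

where each hypothesis is imposed for all $\lambda$ and each conclusion holds for all $\kappa$.

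If the NEC holds and $s\le p$ with $p\ge0$, then Eqs. (2.6) and (3.1) give $d\ln a/d\ln\lambda\le1+p/2$. To express the outcome through the spectrum, define its weighted harmonic mean by

$$
\frac1{\bar P_T(\kappa)}=\frac2\pi\int_0^\infty\frac{\kappa}{k^2+\kappa^2}\,\frac{dk}{P_T(k)} .
\tag{5.3}
$$

By Eq. (3.11), $\bar P_T\propto\kappa/D(\kappa)$. Equation (5.2) then yields the following.

**Result 3.** *Every NEC-preserving history with $s\le p$, $p\ge0$, satisfies at every $\kappa>0$*

$$
\frac{d\ln\bar P_T}{d\ln\kappa}\le\frac p{1+p},
\qquad\text{equivalently}\qquad
1+p\ \ge\ \frac{\displaystyle\int_0^\infty\frac{dk}{(k^2+\kappa^2)P_T(k)}}{\displaystyle\int_0^\infty\frac{2k^2\,dk}{(k^2+\kappa^2)^2P_T(k)}} .
\tag{5.4}
$$

Neither slow roll nor monotonicity of $c_T$ is required. The bound is sharp for each $p$, since every step is an equality for $c_T\propto\hat a^{-p}$ on de Sitter space. The power law of [9,12] therefore has the largest averaged tilt among all NEC-preserving histories with $s\le p$.

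### 5.2 Templates

After a constant is absorbed into a pivot scale $k_*$, the smooth template of [12] reads

$$
T(x)=\frac{B^{-n}+x^n}{1+x^n},\qquad x=k/k_* .
\tag{5.5}
$$

Since $T\ge\frac12\min(1,x^n)$ and $n<2$, it obeys

$$
T\le2B^{-n}\quad(x\le1/B),\qquad T\ge\frac{x^2}{2(1+x^2)}\quad(x>0),\qquad T\ge\frac12\quad(x\ge1).
\tag{5.6}
$$

Suppose that the true spectrum follows the template only to within a factor $C\ge1$:

$$
T/C\le P_T/P_2\le CT ,
\tag{5.7}
$$

where $P_2$ is a constant. Write $d\mu=P_2\,dx/P_T$. At $\kappa=k_*$, Eq. (5.4) becomes

$$
\frac1{1+p}\le\frac UV,\qquad U=\int\frac{2x^2\,d\mu}{(1+x^2)^2},\qquad V=\int\frac{d\mu}{1+x^2}.
\tag{5.8}
$$

If Eq. (5.7) holds at all wavenumbers, Eq. (5.6) gives $U\le2\pi C$ and $V\ge B^n\arctan(1/B)/(2C)\ge\pi B^{n-1}/(8C)$. Hence

$$
1+p\ge\frac{B^{n-1}}{16\,C^2}.
\tag{5.9}
$$

For $n>1$, the growth $B^{n-1}$ of the threshold (4.9) thus does not depend on the details of the transitions or on the oscillations in the spectrum.

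Observations cover a finite window, and a realistic spectrum may fall again at higher frequencies. We therefore now assume Eq. (5.7) only for

$$
\frac1{2B}\le x\le K,\qquad K\ge100 .
\tag{5.10}
$$

In exchange, we require that for some constant $\epsilon_m$,

$$
0\le\hat\epsilon\le\epsilon_m,\qquad 1+\frac s2\ge\frac56(1+\epsilon_m).
\tag{5.11}
$$

This includes any non-increasing $c_T$ with $\hat\epsilon\le1/5$. For $\epsilon_m<1/5$, it also allows $c_T$ to return slowly to one.

Since $\hat\ell$ is increasing and $\hat a\to0$ as $\lambda\to0$, we have $\hat\ell(0^+)=0$, and so $\hat\ell\le(1+\epsilon_m)\lambda$. Equation (2.6) gives $d\ln a/d\ln\lambda\ge5/6$. The second half of Eq. (5.2) then gives $d\ln D/d\ln\kappa\le3/2$, that is,

$$
\int\frac{3y^2-x^2}{(x^2+y^2)^2}\,d\mu(x)\ge0\qquad\text{for all }y>0 .
\tag{5.12}
$$

Take $y=K/3$. The integrand is at most $27/K^2$ for $x\le K$, and at most $-27/(50x^2)$ for $x\ge K$. Let $m=\mu([0,1])$. The unobserved tail is then bounded by

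$$
\int_K^\infty\frac{d\mu}{x^2}\le\frac{50}{K^2}\,\mu([0,K])\le\frac{50}{K^2}(m+2CK).
\tag{5.13}
$$

Splitting $U$ at $x=1/B$ and $x=K$, we find

$$
U\le\frac{2m}{B^2}+2\pi C+\frac{100}{K^2}(m+2CK),\qquad V\ge\frac m2,\qquad m\ge\frac{B^{n-1}}{4C}.
\tag{5.14}
$$

The last inequality uses only the interval $[1/(2B),1/B]$. Therefore

$$
\frac UV\le\frac4{B^2}+\frac{200}{K^2}+\frac{16C^2(\pi+100/K)}{B^{n-1}} .
$$

Using $K\ge100$ and $B^{-2}\le C^2B^{1-n}$, we arrive at

$$
\frac1{1+p}\le\frac{71\,C^2}{B^{n-1}}+\frac{200}{K^2}.
\tag{5.15}
$$

This bound uses no information about the spectrum outside the window (5.10). The constants in Eqs. (5.9) and (5.15) have not been optimized.

## 6 Discussion of the relation between the two scenarios

The threshold (4.9) shows where the value $n_T=1$ of [12] comes from. As $B\to\infty$,

$$
p_*\simeq\begin{cases}n/(1-n),&n<1,\\ \ln B,&n=1,\\ nB^{n-1}/(n-1),&n>1.\end{cases}
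\tag{6.1}
$$

The first line is the relation $n=p/(1+p)$. For $n\ge1$, the rate (4.8) does not settle to a constant during the intermediate phase, so a power-law parameterization cannot describe it. The threshold is nevertheless finite for every finite band. A hint of this appears in a numerical example of [12], where a step-like $c_T$ is compared with a template of index $n=1.24$ over less than a decade.

What remains of the criterion of [12] is a limit on the bandwidth. For $n>1$ and a given maximal rate $p$, the three-phase spectrum requires NEC violation exactly when

$$
B>\Big[1+\frac{n-1}{n}\,p\Big]^{1/(n-1)} .
\tag{6.2}
$$

For example, $n=3/2$ over two decades needs $p_*=27$, while $n=1.8$ over five decades needs $p_*\simeq2.2\times10^4$. For $n>1$, Eq. (4.6) gives $u_2<n/[2(n-1)]$ for every $B$. In both examples the intermediate phase therefore lasts less than half an e-fold of $\hat a$.

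As in [12], the NEC here refers to the metric to which matter couples. The $c_T=1$ frame of our dual is the original NEC-violating history, so there is no conflict with the observation of [7] that a blue tilt requires NEC violation in the Einstein frame.

All our results concern the quadratic action. A large rate makes sense only if the cutoff of the EFT lies above $p_*\hat H$, and a large enhancement requires a small final speed $c_T=B^{-n}$. We have not analysed strong coupling, which depends on the interactions. See [19] for such an analysis in an NEC-violating model. Any upper limit on $s$ obtained for a particular model can be inserted into Eqs. (5.4), (5.15) or (6.2).

## 7 Conclusion

We have shown that intermittent NEC violation and a diminishing GW speed cannot be distinguished by the tensor power spectrum alone. Every NEC-violating expanding history with an initial NEC-preserving stage has an NEC-preserving dual with a non-increasing, subluminal $c_T$ and an identical spectrum. The range of the tilt in the $c_T$-diminishing scenario thus includes all of $0<n_T<2$, over any finite band, and the templates of [12] apply to both scenarios.

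The spectrum does constrain how fast $c_T$ must fall. The optimal rate is given by Eqs. (4.2) and (4.4), and its maximum for the three-phase model is $n(B^{n-1}-1)/(n-1)$. Equations (5.4) and (5.15) bound the rate for general or imperfectly known spectra. Within this class of theories, a steep and wide rise of the primordial spectrum would imply either NEC violation or a diminishment of $c_T$ at least this fast.
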